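# Elliptic equations for stationary black holes without spurious solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary black holes are commonly constructed by solving the Harmonic Einstein equation, whose solutions may be Ricci solitons rather than Einstein metrics. Previous arguments exclude solitons for static or $t$-$\phi$ reflection symmetric vacuum spacetimes. We give a maximum principle that needs no reflection symmetry, provided a Killing vector is timelike outside the horizons. We then change the gauge fixing term, but not the gauge. The resulting elliptic equation has no spurious solutions even with ergoregions, no reflection symmetry, matter, and a cosmological constant of either sign.

## 1 Introduction

To find a stationary black hole numerically one usually solves an equation that is not Einstein's. Diffeomorphism invariance prevents the Einstein equation from being elliptic, so a term built from a gauge vector $\xi$ is added to it. The result is the Harmonic Einstein, or Einstein-DeTurck, equation, which can be treated as a boundary value problem [1–5]. However, nothing obviously forces $\xi$ to vanish. A solution with $\xi\neq0$ is a Ricci soliton, and is of no physical use.

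One can test a numerical solution after the fact. But the test only shows that $\xi$ is small, and it cannot stop an algorithm from converging to a soliton. It is better to know in advance that every solution is a wanted one. Our purpose is to establish this for stationary black holes, and we do so in two steps.

Firstly we consider the Harmonic Einstein equation itself, in vacuum with $\Lambda\le0$. Theorem 1 excludes solitons when a single Killing vector is timelike outside the horizons. No other symmetry is needed, continuous or discrete. Secondly we allow ergoregions, matter and any $\Lambda$. We give a new equation, with the same unknowns, gauge condition and horizon and axis conditions. Theorem 2 shows that it is elliptic and that all of its solutions obey the Einstein equation. Its residual also bounds the residual of the Einstein equation in $L^2$, with constant one.

Let us place these results among earlier work. Figueras, Lucietti and Wiseman excluded static solitons with $\Lambda\le0$ by a maximum principle for $\xi^\mu\xi_\mu$ [6]. The elliptic formulation was extended to stationary black holes in [3], and Wiseman's review [1] left open whether a stationary maximum principle exists. The strongest answer we know of is due to Figueras and Wiseman [7]. They use the scalar $\nabla\cdot\xi+\xi^\mu\xi_\mu$ to exclude solitons in vacuum with $\Lambda\le0$, assuming $t$-$\phi$ reflection symmetry and the vanishing of a 'soliton charge' at infinity. Theorem 1 follows their strategy with a different scalar. It also covers their reflection symmetric case, and under our boundary conditions the vanishing of the charge is derived rather than assumed.

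Theorem 2 rests on the orthogonality of conserved tensors to Lie derivatives of the metric [8]. This underlies the divergence gauge, used by Anderson and Khuri for static metrics [9] and by An for four dimensional metrics with a timelike Killing vector [10]. The closest result is that of McCormick [11, Proposition 3.3]. He adds a Lie derivative to the Einstein tensor of a static metric with $\Lambda>0$, and shows that solutions near the reference metric are Einstein. For static metrics our integration by parts is the same as his. The new ingredient is a reflection that makes the argument work in Lorentzian signature, through ergoregions and up to rotating horizons. Our equation is moreover elliptic however far the metric is from the reference metric. Auxiliary metrics have also been used for gauge fixing in the hyperbolic problem [12].

We consider only non-extremal Killing horizons. We do not decide whether the unmodified equation has solitons when there is neither a reflection symmetry nor a globally timelike Killing vector. That case is covered by the new equation only. All results are analytic, and we report no numerical tests.

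## 2 Stationary vacuum solutions

### 2.1 The Harmonic Einstein equation

Let the exterior of the horizons be $\mathbb R\times\operatorname{int}\Sigma$, of dimension $D\ge4$. Here $\Sigma$ is connected and is the union of a compact set and finitely many ends. Its boundary is compact, possibly empty, and each boundary component is a horizon. Let $T=\partial/\partial t$, and let $R_a$, $a=1,\dots,m$, generate an effective torus action on $\Sigma$. We allow $m=0$. All fields are smooth and *invariant*, meaning that they are preserved by $T$ and the $R_a$.

**Assumption:** Outside the horizons, $T$ and the $R_a$ together span a timelike subspace, and the $R_a$ alone span a spacelike subspace.

The first part is the assumption of [1,3] that the orbit space is Riemannian. The second adds that the rotational orbits contain no causal curves. Ergoregions are allowed.

There is then a unique vector $U=T+\varpi^aR_a$ orthogonal to all the $R_a$, and it is timelike. Its normalisation $u$ is the velocity of the zero angular momentum observers. We define the positive definite metric
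$$
\hat g_{\mu\nu}=g_{\mu\nu}+2u_\mu u_\nu .\tag{2.1}
$$
Indices are always moved with $g$. For a tensor $S$ we write $S^2$ for its full contraction with itself using $g$, and $|S|$ for its norm in $\hat g$. If $S$ is orthogonal to $u$ then $S^2=|S|^2$.

Given an invariant reference metric $\bar g$, the Harmonic Einstein equation is
$$
R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}=\Lambda g_{\mu\nu},\qquad
\xi^\mu=g^{\alpha\beta}\left(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta}\right).\tag{2.2}
$$

### 2.2 Boundary conditions

At horizons and axes we impose the conditions of [3] on both $g$ and $\bar g$.

**Horizon:** Each horizon has a generator $K=T+\Omega^aR_a$ and a surface gravity $\kappa>0$. Take co-rotating coordinates $(t,r,x^i)$ with $K=\partial_t$, the horizon at $r=0$, and the $R_a$ acting on the $x^i$ alone. An invariant tensor is *regular* if it is smooth in the chart $(r\cosh\kappa t,\,r\sinh\kappa t,\,x^i)$, and a metric must also be non-degenerate there. Explicitly, regular functions are smooth functions of $r^2$ and $x^i$. With these as coefficients,

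- regular vectors are spanned by $K$, $r\partial_r$ and $\partial_i$;
- regular one-forms are spanned by $r^2dt$, $r\,dr$ and $dx^i$;
- regular symmetric tensors are spanned by $dr^2-\kappa^2r^2dt^2$ and products of regular one-forms.

The curvature and $\xi$ are then regular. We integrate over $\Sigma$ with $d\mu=\sqrt{|g|}\,d^{D-1}x$. Since $\sqrt{|g|}=O(r)$, a regular vector has no flux through a horizon.

**Axis:** Near an axis point a basis of the $R_a$ can be chosen so that $R_1,\dots,R_k$ rotate separate planes, with complex coordinates $w_1,\dots,w_k$, and the others translate angles. Axis points are smooth points of $\Sigma$.

We allow two kinds of end.

**Flat end:** This is the exterior of a ball in $\mathbb R^n$, $n\ge3$, with radius $\rho$, possibly multiplied by a flat Kaluza-Klein torus. The $R_a$ are isometries of the flat model that preserve $\rho$. For some $p>0$, both $g$ and $\bar g$ differ from the flat metric by $O(\rho^{-p})$, with first and second derivatives $O(\rho^{-p-1})$ and $O(\rho^{-p-2})$. Hence $|\xi|=O(\rho^{-p-1})$.

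**AdS end:** Here $g=\ell^2z^{-2}(dz^2+\gamma_z)$, where $z$ is invariant and $\gamma_z$ is a family of metrics on $\mathbb R\times(\text{compact})$ that is $C^2$ up to $z=0$. For $\gamma_0$ the vector $T$ is timelike and the $R_a$ span a spacelike subspace. We put $d=D-1$, and in vacuum $\Lambda=-d/\ell^2$. We require $|\xi|\to0$. If $z^2(g-\bar g)=O(z^q)$, with first derivatives $O(z^{q-1})$, then $|\xi|=O(z^q)$.

In either kind of end $u$ is a bounded boost of the unit vector along $T$, so the two define equivalent norms.

We must check that $U$ is smooth at an axis, where its defining equations
$$
g(R_a,R_b)\,\varpi^b=-g(R_a,T)
$$
degenerate. For $j\le k$, each coefficient and the source in row $j$ is an invariant function vanishing at $w_j=0$. It is therefore $|w_j|^2$ times a smooth function. Divide row $j$ by $|w_j|^2$. At $w_1=\dots=w_k=0$ the resulting matrix is block triangular. One diagonal block is a positive diagonal $k\times k$ matrix, and the other is the Gram matrix of the remaining $R_a$. The matrix is invertible, so the $\varpi^a$ are smooth.

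Near a horizon we apply the same argument with $K$ in place of $T$. The source now carries a factor $r^2$, and we obtain
$$
U=K+r^2\tilde\varpi^aR_a,\qquad g(U,U)=-r^2c,\tag{2.3}
$$
with $\tilde\varpi^a$ and $c>0$ regular functions.

We can now state the first result.

**Theorem 1.** *Let $g$ solve (2.2) with the boundary conditions above. Suppose that either*

- *$\Lambda<0$, and $\Sigma$ has at least one end, all its ends being AdS; or*
- *$\Lambda=0$, and $\Sigma$ has a single end, which is flat and whose loops generate $H_1(\Sigma;\mathbb R)$.*

*Then $\xi=0$ in each of the following cases:*

*(a) $m=0$, so that $T$ is timelike outside the horizons and no other symmetry is assumed;*

*(b) $\xi$ is orthogonal to $T$ and the $R_a$, as it is under $t$-$\phi$ reflection symmetry.*

The topological condition holds whenever $\Sigma$ is simply connected, and it can be checked before any equation is solved. In case (a) any Killing vector that is timelike outside the horizons and at infinity may serve as $T$. This includes rotating AdS black holes whose horizon generator stays timelike out to the conformal boundary [13]. The proof occupies the rest of this section.

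### 2.3 An identity for stationary solitons

Let $K_A$ be any subset of the Killing vectors $T,R_a$, and work where $G_{AB}=g(K_A,K_B)$ is invertible. We call the span of the $K_A$ vertical and its orthogonal complement horizontal. Decompose $\xi=X+\chi^AK_A$ with $X$ horizontal, and define
$$
F=dX,\qquad \omega=\nabla\cdot\xi+X^2,\qquad L=\nabla^2+\xi^\mu\partial_\mu .
$$
We will show that every solution of (2.2) obeys
$$
(L+2\Lambda)\,\omega=\tfrac12F^2-G_{AB}\,\partial_\mu\chi^A\,\partial^\mu\chi^B .\tag{2.4}
$$
For the empty set of Killing vectors $X=\xi$, and this is the identity of [7]. Its right-hand side is then indefinite in general, because $d\xi$ has an electric part. But if we take $T$ alone and $T$ is timelike, *both* terms on the right are non-negative.

To derive (2.4), let $\theta^A=G^{AB}K_B$, regarded as one-forms, and let $\mathcal F_A=G_{AB}\,d\theta^B$. By invariance and Cartan's formula, $F$ and $\mathcal F_A$ are horizontal. Write $\doteq$ for equality of horizontal components, and put $\tilde\nabla_\mu=\nabla_\mu+X_\mu$. An invariant vertical vector is divergence free. Hence $\nabla\cdot\xi=\nabla\cdot X$, and $\tilde\nabla\cdot V=0$ for every invariant vertical $V$. Equation (2.2) reads
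$$
2R_{\mu\nu}=2\Lambda g_{\mu\nu}+(\mathcal L_Xg)_{\mu\nu}+2K_{A(\mu}\partial_{\nu)}\chi^A .\tag{2.5}
$$

Consider first its mixed components. We have $dK_A=\mathcal F_A+dG_{AB}\wedge\theta^B$. The last term is a sum of terms $Y\wedge K_C$ with $Y$ invariant and horizontal, and each has vertical divergence $(\nabla\cdot Y)K_C$. The Killing identity $\nabla^\mu(dK_A)_{\mu\nu}=-2R_{\mu\nu}K_A^\mu$ therefore gives
$$
2R_{\mu\nu}K^\mu_A\doteq-\nabla^\mu\mathcal F_{A\mu\nu}.
$$
Since $X$ commutes with $K_A$ and is orthogonal to it,
$$
K_A^\mu(\mathcal L_Xg)_{\mu\nu}=X^\mu(dK_A)_{\mu\nu}\doteq X^\mu\mathcal F_{A\mu\nu}.\tag{2.6}
$$
Contracting (2.5) with $K_A$ now yields
$$
\tilde\nabla^\mu\mathcal F_{A\mu\nu}\doteq-G_{AB}\,\partial_\nu\chi^B .\tag{2.7}
$$

Next we use the Bianchi identity, which says that the divergence of (2.5) equals $\partial_\nu R=\partial_\nu\nabla\cdot X$. The three relations needed are
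$$
\begin{aligned}
\nabla^\mu(\mathcal L_Xg)_{\mu\nu}&=\nabla^\mu F_{\mu\nu}+2\partial_\nu\nabla\cdot X+2R_{\mu\nu}X^\mu,\\
2R_{\mu\nu}X^\mu&\doteq2\Lambda X_\nu+X^\mu F_{\mu\nu}+\partial_\nu X^2,\\
\nabla^\mu\big(2K_{A(\mu}\partial_{\nu)}\chi^A\big)&=\partial^\mu\chi^A(dK_A)_{\mu\nu}+K_{A\nu}\nabla^2\chi^A\doteq\partial^\mu\chi^A\mathcal F_{A\mu\nu}.
\end{aligned}
$$
The first is the Ricci identity, the second is (2.5) contracted with $X$, and the third uses the invariance of $\chi^A$. Together they give
$$
\tilde\nabla^\mu F_{\mu\nu}+\partial_\nu\omega+2\Lambda X_\nu+\partial^\mu\chi^A\mathcal F_{A\mu\nu}\doteq0 .\tag{2.8}
$$

The left-hand side is thus invariant and vertical, and is annihilated by $\tilde\nabla^\nu$. Its first term contributes $(\nabla^\nu X^\mu)F_{\mu\nu}=-\frac12F^2$. The second contributes $L\omega$ and the third $2\Lambda\omega$. By (2.7) and the antisymmetry of $\mathcal F_A$, the last contributes $G_{AB}\partial_\mu\chi^A\partial^\mu\chi^B$. This proves (2.4).

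### 2.4 Asymptotic behaviour of the gauge vector

A solution of (2.2) has better fall-off than we have imposed. We will show that
$$
|\xi|=O(\rho^{-s})\ \text{ for all } s<n-2\quad\text{(flat)},\qquad |\xi|=o(z^{d})\quad\text{(AdS)}.\tag{2.9}
$$

Far out in an end $T$ is timelike, so in this subsection we decompose $\xi=X+\chi T$ using $T$ alone, and measure norms using $T$. Put
$$
N^2=-g(T,T),\quad \psi=N\chi,\quad J=d\ln N,\quad W=N\,d\theta,\quad \sigma=X^2+\psi^2=\xi^2+2\psi^2 .
$$
Thus $\sigma$ is the square of the norm we wish to bound. The fall-off of the metric gives $|W|=O(\rho^{-1-p})$ or $|W|=O(z)$.

Let $S_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$ and $H=d\xi$. As in [6], contracting the Bianchi identity $\nabla^2\xi_\mu+R_\mu{}^\nu\xi_\nu=0$ with $\xi$ gives $(L+2\Lambda)\xi^2=2S^2+\frac12H^2$. Subtracting (2.4) for the empty set from (2.4) for $T$ gives $(L+2\Lambda)\psi^2$. Combining these,
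$$
(L+2\Lambda)\sigma=2S^2-\tfrac12H^2+F^2+2|d\psi-\psi J|^2 .
$$
Let $\mathcal DX$ be the horizontal part of $\nabla X$. From (2.6) and $\xi=X-N\psi\,\theta$ we find
$$
\begin{aligned}
S^2&=|\mathcal D_{(\mu}X_{\nu)}|^2+(J\cdot X)^2-\tfrac12|d\psi-\psi J+\iota_XW|^2,\\
H^2&=|F-\psi W|^2-2|d\psi+\psi J|^2 .
\end{aligned}
$$
Therefore
$$
\tfrac12(L+2\Lambda)\sigma=\mathcal A+O\big(|W|\sqrt{\sigma\mathcal A}+|W|^2\sigma\big),\qquad
\mathcal A=|\mathcal DX|^2+|d\psi|^2+\psi^2|J|^2+(J\cdot X)^2 .
$$
For $0<\delta<1$ the error term is at most $\delta\mathcal A+C|W|^2\sigma$. Where $\sigma>0$, the Cauchy-Schwarz inequality gives $\mathcal A\ge|d\sqrt\sigma|^2$. Hence $f=\sigma^{(1+\delta)/2}$ obeys
$$
Lf=(1+\delta)\,\sigma^{(\delta-1)/2}\left[\tfrac12L\sigma-(1-\delta)|d\sqrt\sigma|^2\right]\ge\mathcal Vf,\qquad \mathcal V=-\Lambda-C_\delta|W|^2 ,
$$
wherever $f>0$.

We compare $f$ with powers of the radial coordinate, for which
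$$
L\rho^{-s}=\big(s(s+2-n)+o(1)\big)\rho^{-s-2},\qquad Lz^s=\ell^{-2}\big(s(s-d)+o(1)\big)z^s .\tag{2.10}
$$
In a flat end take $b=\rho^{-s}$ with $0<s<n-2$, and $b_0=\rho^{-1/2}$. In an AdS end take $b=z^{d+1/2}$ and $b_0=1$. Beyond some cross-section of the end, both $(L-\mathcal V)b$ and $(L-\mathcal V)b_0$ are negative. Also $f/b_0\to0$ at infinity.

Choose $C>0$ with $f\le Cb$ on that cross-section, and let $\epsilon>0$. If $f/(b+\epsilon b_0)$ exceeded $C$ further out, it would attain an interior maximum $C'$. At that point $f-C'(b+\epsilon b_0)$ would have a maximum equal to zero, although $L-\mathcal V$ acting on it is strictly positive. This is impossible, since $L$ is elliptic on invariant functions where $T$ is timelike. Letting $\epsilon\to0$ gives $f\le Cb$. Taking $\delta$ small gives (2.9).

### 2.5 A maximum principle and the absence of solitons

In case (a) we use (2.4) with $T$ alone. The function $\chi=g(\xi,T)/g(T,T)$ is regular at horizons, and hence so are $X$ and $\omega$. In case (b) we use all the Killing vectors. Then $\chi^A=0$ and $X=\xi$, and (2.4) extends to the axes by continuity. In both cases $X^2\ge0$ and
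$$
(L+2\Lambda)\,\omega\ge0 .\tag{2.11}
$$

We need Hopf's strong maximum principle [14, Theorem 3.5]. It states that a subsolution of a locally uniformly elliptic operator, with locally bounded coefficients and non-positive zeroth order term, is constant if it attains a non-negative interior maximum. It applies at every point of $\Sigma$. Away from horizons, $L$ agrees on invariant functions with $L+2(u^\mu\partial_\mu)^2$. This operator is smooth across axes and is elliptic, its principal part being given by $\hat g$. Near a horizon,
$$
L=g^{rr}\left(\partial_r^2+r^{-1}\partial_r\right)+g^{ij}\partial_i\partial_j+\dots,
$$
where the omitted terms are regular multiples of $r\partial_r\partial_i$, $r\partial_r$ and $\partial_i$. In the spirit of [6,7], we regard $r$ as the radius in an auxiliary Euclidean plane. Then $L$ is smooth and elliptic near $r=0$, and horizon points become interior points.

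The trace of (2.2) gives $\nabla\cdot\xi=R-D\Lambda$, so $\omega\to0$ in every end. The maximum principle then shows that either $\omega<0$ everywhere or $\omega\equiv0$. Now cut off the ends to obtain a compact region $\Sigma'$. The flux of $\xi$ out of it, whose limit is the soliton charge of [7], is
$$
Q(\Sigma')=\int_{\Sigma'}\left(\omega-X^2\right)d\mu .\tag{2.12}
$$

**AdS ends:** Cross-sections have measure $O(z^{-d})$, so (2.9) gives $Q\to0$. Both terms in (2.12) are non-positive, so $\omega=0$ and $X=0$.

**Flat end:** Suppose $\omega<0$. By (2.10), $L\rho^{3/2-n}>0$ for $\rho\ge\rho_0$ if $\rho_0$ is large. For small $\epsilon>0$, the subsolution $\omega+\epsilon\rho^{3/2-n}$ is negative at $\rho_0$ and tends to zero at infinity. Hence $\omega\le-\epsilon\rho^{3/2-n}$ for $\rho\ge\rho_0$, and $-Q$ grows at least as fast as $\rho^{3/2}$. But (2.9) with $s=n-9/4$ gives $Q=O(\rho^{5/4})$. We conclude that $\omega\equiv0$, and then (2.4) gives $dX=0$.

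The first homology of the end is generated by its Kaluza-Klein circles, if there are any. The periods of $X$ on these vanish because $X\to0$. By our topological hypothesis $X=d\Phi$ on all of $\Sigma$. The function $\Phi$ is invariant and regular, and it tends to a constant because $|X|=O(\rho^{-1-p})$. Finally $L\Phi=\omega=0$, so $\Phi$ is constant by the maximum principle, and $X=0$.

This completes case (b). In case (a), equation (2.4) with $\omega=0$ also gives $d\chi=0$. Then $\xi$ is a constant multiple of $T$ whose norm tends to zero, so $\xi=0$. Theorem 1 is proved.

The topological hypothesis was used only to make $X$ exact. Without it we still have $\omega=0$, and (2.12) then gives $\xi=0$ whenever the soliton charge vanishes.

## 3 General stationary black holes

If $\xi$ has components along spacelike Killing vectors, the last term of (2.4) is indefinite. Matter adds further terms, and for $\Lambda>0$ solitons really do occur, as we see in §3.6. We now avoid all three difficulties by changing the way $\xi$ enters the equation.

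### 3.1 A reflected gauge fixing term

Write the Einstein equation as $\mathcal G_{\mu\nu}=0$, where
$$
\mathcal G_{\mu\nu}=R_{\mu\nu}-\tfrac12Rg_{\mu\nu}-\Theta_{\mu\nu}.
$$
The source $\Theta$ is invariant and regular. It contains the matter stress tensor and the cosmological term $-\frac{D-2}2\Lambda g_{\mu\nu}$. We impose no energy condition.

Let $P^\mu{}_\nu=\delta^\mu_\nu+2u^\mu u_\nu$ be the reflection that reverses $u$. It is an isometry of $g$, with $P^2=1$ and $\hat g=g(P\cdot,\cdot)$. With the same $\xi$ as in (2.2), define
$$
\zeta^\mu=P^\mu{}_\nu\,\xi^\nu,\qquad Z_{\mu\nu}=P^\alpha{}_\mu P^\beta{}_\nu\,\nabla_{(\alpha}\zeta_{\beta)} .\tag{3.1}
$$
The equation we propose is
$$
\mathcal E_{\mu\nu}\equiv\mathcal G_{\mu\nu}-Z_{\mu\nu}=0 .\tag{3.2}
$$
Since $u$ is an algebraic function of $g$, there are no new unknowns. The purpose of the outer reflections is that, for any symmetric tensor $S$, the inner product in the *positive* metric $\hat g$ is
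$$
\langle S,Z\rangle=S^{\mu\nu}\nabla_\mu\zeta_\nu .\tag{3.3}
$$
The inner reflection compensates for them in the principal part.

**Theorem 2.** *Let $g$ obey the Assumption, and let $g$ and $\bar g$ obey the boundary conditions of §2.2.*

*(i) If $\Theta$ contains at most first derivatives of $g$, then (3.2) is elliptic for $g$ on the orbit space. The tensor $\mathcal E$ is regular at horizons and smooth at axes.*

*(ii) Suppose that $\nabla^\mu\Theta_{\mu\nu}=0$, that $p>(n-4)/2$ in each flat end, and that $|\xi|=O(z^{d/2})$ in each AdS end. Then $\mathcal E=0$ implies $\mathcal G=0$. If $\Sigma$ has at least one end, then*
$$
\mathcal E_{\mu\nu}=0\quad\Longleftrightarrow\quad\mathcal G_{\mu\nu}=0\ \text{ and }\ \xi^\mu=0 .
$$

There is no condition on the topology, on the number of horizons or ends, or on the size of $g-\bar g$ in the interior. The condition on $p$ is empty for $n\le4$, and it always holds for the Newtonian rate $p=n-2$. The final equivalence shows that every wanted solution of the Harmonic Einstein equation is retained, in the same coordinates.

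Conservation of $\Theta$ follows from the equations of motion of any covariant matter action, whatever the metric. The matter equations should therefore be solved without adding terms in $\xi$. A Maxwell field needs its own gauge fixing, for instance
$$
\nabla^\mu(dA)_{\mu\nu}+\partial_\nu\Upsilon=j_\nu,\qquad\Upsilon=\nabla^\mu(A_\mu-\bar A_\mu),
$$
with $A$ and a reference potential $\bar A$ invariant and regular, and $\Upsilon\to0$ in any end. Conservation of $j$ gives $\nabla^2\Upsilon=0$. By the maximum principle of §2.5, $\Upsilon$ is constant. The true Maxwell equation then holds, and Theorem 2 applies.

### 3.2 Ellipticity

Regard $Z$ as a linear operator acting on invariant vectors $\xi$. If $f$ is an invariant function then $u^\mu\partial_\mu f=0$, so $P$ fixes $df$. It follows that
$$
Z_{\mu\nu}[f\xi]=fZ_{\mu\nu}[\xi]+\xi_{(\mu}\partial_{\nu)}f .
$$
The operator $\nabla_{(\mu}\xi_{\nu)}$ obeys the same rule. Their difference is therefore algebraic in $\xi$, and it contains at most first derivatives of $g$.

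The trace of $Z$ is $\nabla\cdot\zeta$. This equals $\nabla\cdot\xi$, because $\zeta-\xi$ is invariant and tangent to the orbits. The trace reversal of $\mathcal E$ is thus
$$
\tilde{\mathcal E}_{\mu\nu}\equiv\mathcal E_{\mu\nu}-\frac{\mathcal E^\alpha{}_\alpha}{D-2}\,g_{\mu\nu}
=R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}+\frac{\nabla\cdot\xi}{D-2}\,g_{\mu\nu}+\dots,\tag{3.4}
$$
where we omit terms with fewer than two derivatives of $g$. At principal order only the trace of the Harmonic Einstein equation has changed.

Take a perturbation $(a_{\mu\nu}+\tau g_{\mu\nu})e^{ik\cdot x}$, with $a$ trace free and $k$ a non-zero covector on the orbit space. Then $k$ is orthogonal to $u$, so $k^2=|k|^2>0$. The first two terms of (3.4) have symbol $\frac12k^2$ times the identity. The symbol of $\nabla\cdot\xi$ is $\frac{D-2}2k^2\tau-a(k,k)$. So the symbol of $2\tilde{\mathcal E}$ is
$$
(a,\tau)\longmapsto\Big(k^2a,\;2k^2\tau-\frac{2}{D-2}\,a(k,k)\Big).\tag{3.5}
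$$
This is triangular with eigenvalues $k^2$ and $2k^2$, and hence invertible. Since $|a(k,k)|\le k^2|a|$ and $D\ge4$, pairing (3.5) with $(a,\tau)$ gives at least
$$
k^2\left(|a|^2+2\tau^2-|\tau||a|\right)\ge\tfrac12k^2\left(|a|^2+\tau^2\right).
$$
The system is therefore strongly elliptic about every metric obeying the Assumption.

### 3.3 Regularity at horizons and axes

At an axis $P$ is smooth by §2.2, and hence so is $Z$. At a horizon $P$ is *not* a regular tensor, since no timelike direction at the bifurcation surface is boost invariant. It nevertheless maps regular vectors and symmetric tensors to regular ones, as we now show.

Let $S$ be any regular symmetric tensor, for example $g$. By (2.3) and the list in §2.2,
$$
S(U,\cdot)=r^2\times\left(\text{a combination of }dt,\ r\,dr,\ dx^i\text{ with regular coefficients}\right).\tag{3.6}
$$
In particular $g(U,\xi)/g(U,U)$ is a regular function. Therefore
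$$
\zeta=\xi-2\,\frac{g(U,\xi)}{g(U,U)}\,U
$$
is regular, and so is $\nabla_{(\mu}\zeta_{\nu)}$.

The reflection reverses the mixed components of a symmetric tensor, so
$$
P^\alpha{}_\mu P^\beta{}_\nu S_{\alpha\beta}=S_{\mu\nu}-4U_{(\mu}\beta_{\nu)},\qquad
\beta_\nu=\frac1{g(U,U)}\left(S_{\mu\nu}U^\mu-\frac{S(U,U)}{g(U,U)}\,U_\nu\right).
$$
By (3.6), $\beta$ is a combination of $dt$, $r\,dr$ and $dx^i$ with regular coefficients. It also obeys $\beta(U)=0$, so by (2.3) its $dt$ coefficient is $-r^2\tilde\varpi^a\beta(R_a)$. Thus $\beta$ is a regular one-form.

Taking $S_{\mu\nu}=\nabla_{(\mu}\zeta_{\nu)}$ shows that $Z$ is regular, and hence so is $\mathcal E$. This completes part (i).

### 3.4 The absence of spurious solutions

Suppose $\mathcal E=0$. Then $Z=\mathcal G$, so $Z$ is divergence free by the Bianchi identity and the conservation of $\Theta$. Setting $S=Z$ in (3.3) gives
$$
|Z|^2=\nabla_\mu\left(Z^{\mu\nu}\zeta_\nu\right).
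$$
The vector on the right is regular by §3.3, so it has no flux through any horizon. Multiply by $\eta^2$, where $\eta$ is an invariant cut-off of compact support, and integrate by parts. The Cauchy-Schwarz inequality and $|\zeta|=|\xi|$ give
$$
\int_\Sigma\eta^2|Z|^2\,d\mu\le4\int_\Sigma|d\eta|^2|\xi|^2\,d\mu .\tag{3.7}
$$

We take $\eta=1$ except far out in the ends. In a flat end let $\eta$ fall linearly to zero between $\rho=j$ and $\rho=2j$. That end contributes $O(j^{\,n-4-2p})$ to the right-hand side. In an AdS end let $\eta$ fall linearly in $-\ln z$ between the values $j$ and $2j$. There $d\mu$ is comparable to $z^{-d}\,|d\ln z|$ times a fixed measure on the cross-section, so the contribution is $O(1/j)$. Letting $j\to\infty$ we find $Z=0$, and hence $\mathcal G=0$.

It follows that $\zeta$ is a Killing vector. A Killing vector that vanishes on an open set vanishes everywhere, so it remains to show that $\zeta=0$ in one end.

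**AdS end:** The $zz$ component of Killing's equation is $\partial_z(\zeta^z/z)=0$. Since $|\zeta|\to0$, this gives $\zeta^z=0$. The mixed components then say that the other coordinate components of $\zeta$ are independent of $z$. They are $o(z)$, so they vanish.

**Flat end:** We use a standard argument. Unwrap any Kaluza-Klein circles, and let $M=|\zeta|+\rho|\partial\zeta|$, using Euclidean norms of Cartesian components. A Killing vector preserves the connection, which gives
$$
|\partial^2\zeta|\le C\rho^{-2-p}M .\tag{3.8}
$$
Hence $|\partial M|\le CM/\rho$. So $M$ varies by a bounded factor over a ball of radius $\rho/2$, and unless it vanishes it cannot decay faster than a fixed power of $\rho$.

Taylor's theorem on such a ball gives $\rho|\partial\zeta|\le C\sup|\zeta|+C\rho^{-p}M$, and therefore $M\to0$. If $M=O(\rho^{-s})$ with $s\ge0$, then integrating (3.8) twice inwards from infinity gives $M=O(\rho^{-s-p})$. By iteration $M$ decays faster than every power, and so it vanishes.

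Thus $\xi=P\zeta=0$. Conversely, $\mathcal G=0$ and $\xi=0$ clearly imply $\mathcal E=0$. Theorem 2 is proved.

### 3.5 Solving the equation: relaxation and Newton's method

Both algorithms described in [1] can be formulated for (3.2). Local relaxation corresponds to the flow $\partial g_{\mu\nu}/\partial\lambda=-2\tilde{\mathcal E}_{\mu\nu}$, which is parabolic by (3.5). Its right-hand side is regular, so an update leaves $\kappa$ and the $\Omega^a$ of each horizon unchanged. The price of the modification is that this flow is no longer Ricci flow up to diffeomorphisms.

For Newton's method it matters that the gauge fixing introduces no zero modes of its own. Linearise about a vacuum solution with any $\Lambda$ and at least one end. Since $\xi=0$ there, we have $\delta\mathcal E=\delta\mathcal G-Z[\delta\xi]$, and $\delta\mathcal G$ is divergence free. The argument of §3.4 applies unchanged. Any zero mode with the fall-off of Theorem 2 therefore obeys both $\delta\mathcal G=0$ and $\delta\xi=0$.

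An algorithm only ever reaches an approximate solution, and these are controlled too. For *any* metric in our class, with $\Theta$ conserved, (3.3) gives
$$
|\mathcal E|^2=|\mathcal G|^2+|Z|^2-2\nabla_\mu\left(\mathcal G^{\mu\nu}\zeta_\nu\right).
$$
The last term has no flux at infinity in a flat end if $p>(n-4)/2$ and $\Theta=O(\rho^{-p-2})$. It has none in an AdS end if $|\mathcal G||\xi|=o(z^d)$. Under these conditions
$$
\int_\Sigma|\mathcal E|^2\,d\mu=\int_\Sigma|\mathcal G|^2\,d\mu+\int_\Sigma|Z|^2\,d\mu .\tag{3.9}
$$
In this norm the error in the Einstein equation is never larger than the error in the equation being solved.

### 3.6 An illustrative example

We finish with a case where the two equations have different solutions. Koiso and Cao found a metric $g_{KC}$ on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ with $R_{ij}=\Lambda g_{ij}+\nabla_i\nabla_j\Phi$, where $\Lambda>0$ and $\Phi$ is not constant [15]. Consider the six dimensional spacetime and reference metric
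$$
g=-(1-\Lambda x^2)\,dt^2+\frac{dx^2}{1-\Lambda x^2}+g_{KC},\qquad\bar g=e^{\Phi/2}g .
$$
Here $\Sigma$ is compact, with regular horizons at $x=\pm\Lambda^{-1/2}$. The conformal transformation of the connection gives $\xi=\nabla\Phi$. So $g$ solves the Harmonic Einstein equation (2.2) without being Einstein.

For this metric $\mathcal G_{\mu\nu}=\nabla_\mu\nabla_\nu\Phi-\frac12g_{\mu\nu}\nabla^2\Phi$ and $Z_{\mu\nu}=\nabla_\mu\nabla_\nu\Phi$. Hence
$$
\mathcal E_{\mu\nu}=-\tfrac12g_{\mu\nu}\nabla^2\Phi\not\equiv0,
$$
and the new equation rejects it, as Theorem 2 requires. The identity (3.9) reduces to $2\int|\nabla\nabla\Phi|^2=\int(\nabla^2\Phi)^2$, which is a known integral identity for compact gradient solitons.

## References

1. T. Wiseman, *Numerical construction of static and stationary black holes*, in *Black Holes in Higher Dimensions*, ed. G. Horowitz, Cambridge University Press (2012), arXiv:1107.5513.
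2. M. Headrick, S. Kitchen and T. Wiseman, *A new approach to static numerical relativity, and its application to Kaluza-Klein black holes*, arXiv:0905.1822.
3. A. Adam, S. Kitchen and T. Wiseman, *A numerical approach to finding general stationary vacuum black holes*, arXiv:1105.6347.
4. D. DeTurck, *Deforming metrics in the direction of their Ricci tensors*, J. Diff. Geom. 18 (1983) 157.
5. O. Dias, J. Santos and B. Way, *Numerical methods for finding stationary gravitational solutions*, arXiv:1510.02804.
6. P. Figueras, J. Lucietti and T. Wiseman, *Ricci solitons, Ricci flow, and strongly coupled CFT in the Schwarzschild Unruh or Boulware vacua*, arXiv:1104.4489.
7. P. Figueras and T. Wiseman, *On the existence of stationary Ricci solitons*, arXiv:1610.06178.
8. M. Berger and D. Ebin, *Some decompositions of the space of symmetric tensors on a Riemannian manifold*, J. Diff. Geom. 3 (1969) 379.
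9. M. Anderson and M. Khuri, *On the Bartnik extension problem for the static vacuum Einstein equations*, arXiv:0909.4550.
10. Z. An, *Elliptic boundary value problems for the stationary vacuum spacetimes*, arXiv:1802.04157.
11. S. McCormick, *Static systems with many black holes and positive cosmological constant*, arXiv:2612.13691.
12. Á. Kovács and H. Reall, *Well-posed formulation of Lovelock and Horndeski theories*, arXiv:2003.08398.
13. S. Hawking and H. Reall, *Charged and rotating AdS black holes and their CFT duals*, arXiv:hep-th/9908109.
14. D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983).
15. N. Koiso, *On rotationally symmetric Hamilton's equation for Kähler-Einstein metrics*, Adv. Stud. Pure Math. 18-I (1990) 327; H.-D. Cao, *Existence of gradient Kähler-Ricci solitons*, in *Elliptic and Parabolic Methods in Geometry*, A K Peters (1996) 1.
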